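\documentclass{article}
\usepackage{amsmath,amssymb,mathrsfs,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bv}{\bm v}\newcommand{\bM}{\bm M}\newcommand{\bo}{\bm\omega}
\newcommand{\ba}{\bm a}\newcommand{\bg}{\bm g}\newcommand{\bS}{\bm S}
\newcommand{\bD}{\bm D}\newcommand{\bI}{\bm I}\newcommand{\bx}{\bm x}
\newcommand{\bp}{\bm\psi}\newcommand{\bb}{\bm b}\newcommand{\be}{\bm e}
\newcommand{\bG}{\bm\Gamma}\newcommand{\bw}{\bm w}
\newcommand{\cC}{\mathscr C}\newcommand{\cS}{\mathscr S}
\newcommand{\cE}{\mathcal E}\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}\newcommand{\Div}{\operatorname{div}}
\newcommand{\Pf}{\noindent{\bf Proof.} }\newcommand{\QED}{\hfill$\square$\par\medskip}

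\begin{document}
\title{Inertial Motions of a Rigid Body with a Cavity Filled with a Generalized Newtonian Liquid: the Range of Validity of Zhukovskii's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a free rigid body with central moments of inertia $A\le B\le C$, whose cavity, an arbitrary bounded open set, is filled with a liquid of apparent viscosity $\mu(\tau)$ at shear stress $\tau$. For constant $\mu$, every weak solution is known to converge to a permanent rotation, as Zhukovskii conjectured. We determine exactly when this holds for liquids with a monotone flow curve whose viscosity is bounded away from zero near rest. It holds if and only if $A=B=C$; or $B<C$ and there is no yield stress; or $A<B=C$ and $\int_0^1\mu(\tau)\,d\tau<\infty$. In the remaining cases it fails for an open set of data. We also find the optimal rate of relaxation in terms of the flow curve. For power-law liquids of exponent $p\in(6/5,3)$, the conjecture is true for all bodies exactly when $p>3/2$, and for $p<2$ the optimal rate is $t^{-(p-1)/(2-p)}$.
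\end{abstract}

\section{Introduction}
Let $\cS$ be the system formed by a rigid body $\mathscr B$ and an incompressible liquid filling a cavity $\cC$ inside it. Suppose that no external force acts on $\cS$, and denote by $A\le B\le C$ its central moments of inertia. With an empty cavity, the body would in general precess forever. In 1885 Zhukovskii \cite{Zu} argued that the liquid suppresses the precession: the relative motion dies out and $\cS$ ends up in a {\em permanent rotation} about a central axis, whatever the cavity, the viscosity and the initial state.

For a Navier--Stokes liquid in a smooth cavity this is now a theorem. It is the main result of Galdi, Mazzone and Zunino \cite{GMZ}; see also Disser \cite{Di} and the joint paper \cite{DGMZ}. The delicate case is $A<B=C$, where the stable rotations with given angular momentum form a circle. As recorded in \cite{MPS}, this case is not covered by \cite{DGMZ}. It was settled by Galdi \cite{Ga}, who also obtained an exponential rate. Mazzone, Pr\"uss and Simonett extended exponential convergence to an $L^q$ setting \cite{MPS} and to Navier boundary conditions \cite{MPS2}, and compressible fluids were considered in \cite{GMN}. In all these works the viscous stress is a {\em linear} function of the rate of strain.

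Our objective is to find out for which liquids the conjecture is true. We allow the shear rate to be any continuous nondecreasing function $\gamma(\tau)$ of the shear stress $\tau$, subject to the usual growth condition for large $\tau$. This includes the Navier--Stokes, power-law, Carreau, Ladyzhenskaya, Bingham and Herschel--Bulkley models. The cavity is any bounded open set, and the data are of any size.

Let $\mu(\tau)=\tau/2\gamma(\tau)$ be the apparent viscosity, and assume that $\liminf_{\tau\to0}\mu(\tau)>0$. Our main result, Theorem \ref{T1}, states that {\em every weak solution converges to a permanent rotation if and only if one of the following holds:}
\begin{itemize}
\item[(a)] $A=B=C$;
\item[(b)] $B<C$ {\em and the liquid has no yield stress};
\item[(c)] $A<B=C$ {\em and} $\int_0^1\mu(\tau)\,d\tau<\infty$.
\end{itemize}
Constant viscosity gives back the convergence theorem quoted above. The failure of (c) in the absence of a yield stress produces a new kind of motion. The liquid comes to relative rest, the precession disappears and the body tumbles end over end. Nevertheless, it also makes infinitely many slow turns about its symmetry axis, so that the $\Omega$-limit set is a whole circle of permanent rotations.

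We next determine the rate of relaxation. It is that of the scalar equation $\dot\theta=-\gamma(\theta)$, both from above and, for an open set of data, from below; see Theorem \ref{T2}. In particular, exponential relaxation is lost when $\mu(\tau)\to\infty$ as $\tau\to0$.

Finally, we consider liquids whose viscosity vanishes at rest. We prove that the set of permanent rotations still attracts every solution, and that the conjecture holds when $A<B<C$. For power-law liquids it holds for all bodies if $2<p<3$, and, in Lipschitz cavities, if $2<p<2+\sqrt2$; see Theorem \ref{T3}. Here our results are not complete: for larger $p$ and bodies with two equal moments, we do not know whether the limit is a single rotation.

The proofs in \cite{GMZ,DGMZ,Ga,MPS} rest on the eventual regularity of weak solutions, which is not at our disposal. We use instead a quantitative form of Zhukovskii's own device of taking the curl of the momentum equation. It bounds the precession by the dissipated power (Proposition \ref{P2}). The passage from this bound to convergence follows the idea of \L ojasiewicz, as developed for nonlinearly damped second order systems by Chergui \cite{Che}; see also \cite{HJ}. The alternative between fast and slow solutions has a counterpart for such systems in \cite{GGH}, and the picture of a very viscous liquid slaved to the body goes back to Chernousko \cite{Ch}. Existence of weak solutions is obtained by adapting the methods of \cite{DRW,BGMS,BDS}.

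\section{Notation and Auxiliary Lemmas}
Throughout, $\cC\subset\R^3$ is a nonempty bounded open set. We denote by $\|\cdot\|_q$ the norm of $L^q(\cC)$, by $(\cdot,\cdot)$ the $L^2$ pairing, and by $q'$ the conjugate exponent. Let $\mathcal D$ be the space of smooth solenoidal fields with compact support in $\cC$, and let $H$ and $V$ be its closures in $L^2$ and $W^{1,r}$. The exponent $r>6/5$ is fixed in \eqref{growth} below. We put $\bD(\bv)=\frac12(\nabla\bv+\nabla\bv^\top)$. Extending by zero and using the inequalities of Sobolev and Korn in $\R^3$, we have
\begin{equation}\label{korn}
\|\bv\|_2\le c\|\bD(\bv)\|_{6/5},\qquad \|\nabla\bv\|_r\le c\|\bD(\bv)\|_r,\qquad\bv\in V .
\end{equation}
Moreover, $V$ is compactly embedded in $H$.

The letter $c$ stands for a positive constant that may change from one occurrence to the next. It may depend on $\cS$ and on the solution under study, but not on time or on the parameter $\lambda$. We write $f\asymp g$ if $c^{-1}g\le f\le cg$.

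The following two elementary lemmas are proved in the Appendix.

\begin{lemma}\label{L1}
{\rm (i)} If $y\ge0$, $k>0$ and $y(t)+k\int_s^ty\le y(s)$ for all $t\ge s\ge t_0$, then $y$ decays exponentially.

{\rm (ii)} Let $f:\R\to[0,\infty)$ be continuous and nondecreasing. Let $W$ be measurable and bounded, with $W(t)\ge W(s)-\int_s^tf(W)$ for all $t\ge s\ge t_0$. If $w\in C^1$ solves $\dot w=-f(w)$ and $w(t_0)\le W(t_0)$, then $W\ge w$ on $[t_0,\infty)$.
\end{lemma}

\begin{lemma}\label{L2}
Let $\kappa$ be nondecreasing on $(0,1]$, with $0<\kappa(\lambda)\le\lambda$, and define $\Theta$ by $\int_{\Theta(t)}^1d\lambda/\kappa(\lambda)=t$. Let $e_n\ge0$ be nonincreasing and $L_n\ge0$. Suppose that, for all $n\ge n_0$ and $\lambda\in(0,1]$,
\[
e_n-e_{n+1}\le\lambda\kappa(\lambda)\quad\Longrightarrow\quad e_{n+1}\le c_0\lambda^2\ \text{ and }\ L_n\le c_0\lambda .
\]
Then $e_n\le c\,\Theta(n/c)^2$. If $\int_0^1\lambda\,d\lambda/\kappa(\lambda)<\infty$, then also $\sum L_n<\infty$.
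\end{lemma}

\section{Formulation of the Problem and First Estimates}
We use the frame attached to $\mathscr B$ with origin at the center of mass of $\cS$. Its axes $\be_1,\be_2,\be_3$ are eigenvectors of the central inertia tensor $\bI$ of $\cS$, with eigenvalues $A\le B\le C$. If $\rho>0$ is the density of the liquid, then
\[
\bb\cdot\bI\bb=\bb\cdot\bI_{\mathscr B}\bb+\rho\|\bb\times\bx\|_2^2,\qquad\bb\in\R^3,
\]
where $\bI_{\mathscr B}$, the inertia tensor of the solid, is positive definite.

Let $\bv$ be the relative velocity of the liquid, $\bS$ its viscous stress (symmetric and trace-free), $\bo$ the angular velocity of $\mathscr B$, and $\bM$ the total angular momentum. The equations of motion are
\begin{equation}\label{eq}
\begin{gathered}
\rho(\partial_t\bv+\bv\cdot\nabla\bv+\dot\bo\times\bx+2\bo\times\bv)=\Div\bS-\nabla{\rm p},\quad\Div\bv=0,\quad\bv|_{\partial\cC}=\bm0,\\
\dot\bM=\bM\times\bo,\qquad\bo=\bI^{-1}\bM+\ba,\qquad\ba=\ba(\bv):=-\rho\,\bI^{-1}\int_\cC\bx\times\bv .
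\end{gathered}
\end{equation}
They are derived in \cite[Section 3]{GMZ}, where $\bI^{-1}\bM$ is called $\bo_\infty$; the derivation uses only the symmetry of the stress. We close the system with the constitutive law
\begin{equation}\label{law}
\bD(\bv)=\bG(\bS):=\gamma(|\bS|)\,\bS/|\bS|,\qquad\bG(\bm0):=\bm0 .
\end{equation}
We always assume that the {\em flow curve} $\gamma:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, that $\gamma(0)=0$, and that
\begin{equation}\label{growth}
\gamma(\tau)\asymp\tau^{r'-1}\quad\text{for large $\tau$, with some }r\in(6/5,\infty).
\end{equation}
The {\em yield stress} and the {\em apparent viscosity} are
\[
\tau_*:=\max\{\tau:\gamma(\tau)=0\},\qquad\mu(\tau):=\frac{\tau}{2\gamma(\tau)}\in(0,\infty]\quad(\tau>0).
\]
When explicitly stated, we also assume
\begin{equation}\tag{V}
\liminf_{\tau\to0}\mu(\tau)>0 .
\end{equation}
For instance, a Bingham liquid has $\gamma(\tau)=(\tau-\tau_*)_+/2\mu_0$ and satisfies (V). The power law $\bS=2\mu_0|\bD|^{p-2}\bD$ has $r=p$ and $\mu(\tau)\asymp\tau^{(p-2)/(p-1)}$, and satisfies (V) when $p\le2$.

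The kinetic energy of $\cS$ is $\cE=E+R$, where
\[
E:=\tfrac12\langle\bv,\bv\rangle,\qquad\langle\bv,\bw\rangle:=\rho(\bv,\bw)-\ba(\bv)\cdot\bI\ba(\bw),\qquad R:=\tfrac12\bM\cdot\bI^{-1}\bM .
\]
From the identity $2E=\rho\|\bv+\ba\times\bx\|_2^2+\ba\cdot\bI_{\mathscr B}\ba$ we see that $E\asymp\|\bv\|_2^2$. Thus $\langle\cdot,\cdot\rangle$ is an equivalent scalar product on $H$. Next, the symmetric, trace-free tensor
\[
\bm T_{\bb}:=\tfrac\rho5\big[\bx\otimes(\bb\times\bx)+(\bb\times\bx)\otimes\bx\big]
\]
satisfies $\Div\bm T_{\bb}=\rho\,\bb\times\bx$. Hence $\bb\cdot\bI\ba(\bv)=(\bm T_{\bb},\bD(\bv))$ for $\bv\in V$, and
\begin{equation}\label{aD}
|\ba(\bv)|\le c\|\bD(\bv)\|_1 .
\end{equation}

We call $(\bv,\bS)\in V\times L^{r'}(\cC)$ {\em admissible} if \eqref{law} holds almost everywhere. The dissipated power is then
\[
\cP:=(\bS,\bD(\bv))=\int_\cC|\bS|\gamma(|\bS|).
\]
For $\lambda\in(0,1]$ and $\varepsilon>0$ we put
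\[
\begin{aligned}
m(\lambda)&:=\min\big\{1,\ \inf\{\mu(\tau):\lambda\le\gamma(\tau)\le1\}\big\},\\
\beta(\varepsilon)&:=\sup\{E/\cP:\ (\bv,\bS)\text{ admissible},\ 0<E\le\varepsilon\}.
\end{aligned}
\]
The function $m$ is positive and nondecreasing, and (V) implies $\inf m>0$.

\begin{lemma}\label{L3}
For every admissible pair and every $\lambda>0$,
\begin{equation}\label{young}
\max\big\{\gamma(\lambda)\|\bS\|_1,\ \lambda\|\bD(\bv)\|_1\big\}\le\cP+|\cC|\lambda\gamma(\lambda).
\end{equation}
If $\lambda\le1$ and $E\le E_0$, then, with $c$ depending only on $\cS$ and $E_0$,
\begin{equation}\label{vP}
\|\bv\|_2^2\le c\big(\lambda^2+\cP/m(\lambda)\big).
\end{equation}
Under {\rm (V)}, $\beta$ is finite. If $\mu(\tau)\to\infty$ as $\tau\to0$, then $\beta(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{lemma}
\Pf For \eqref{young}, consider separately the sets $\{|\bS|\le\lambda\}$ and $\{|\bS|>\lambda\}$.

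Write $\bD=\bD(\bv)$. Where $\lambda<|\bD|\le1$ we have $\bS:\bD\ge m(\lambda)|\bD|^2$. Where $|\bD|>1$, \eqref{growth} gives $|\bD|^{6/5}\le|\bD|^r\le c\,\bS:\bD$. By \eqref{korn}, therefore,
\[
\|\bv\|_2\le c\big(\lambda+(\cP/m(\lambda))^{1/2}+\cP^{5/6}\big).
\]
This proves \eqref{vP} if $\cP\le1$. If $\cP>1$, it follows from $E\le E_0$. Under (V) we may let $\lambda\to0$ in \eqref{vP}, so that $\beta$ is finite.

Finally, if $\mu(\tau)\to\infty$ as $\tau\to0$, then $\mu_\lambda:=\inf\{\mu(\tau):0<\gamma(\tau)\le\lambda\}\to\infty$ as $\lambda\to0$. Splitting $\cC$ at $|\bD|=\lambda$ gives $\|\bv\|_2\le c(\cP/\mu_\lambda)^{1/2}+c_\lambda\cP^{5/6}$, with $c_\lambda$ depending on $\lambda$. Hence $\|\bv\|_2^2/\cP\le c/\mu_\lambda+c_\lambda\|\bv\|_2^{4/5}$, and the last claim follows. \QED

\section{Weak Solutions and their Energy}
For constant viscosity, the following definition is that of \cite{GMZ}.

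\begin{definition}\label{D1}
A pair $(\bv,\bM)$ is a {\em weak solution} if there is a stress field $\bS\in L^{r'}_{\rm loc}([0,\infty);L^{r'}(\cC))$ such that the following hold.
\begin{itemize}
\item[\rm(i)] $\bv\in C_w([0,\infty);H)\cap L^r_{\rm loc}([0,\infty);V)$, and \eqref{law} holds almost everywhere.
\item[\rm(ii)] $\bM\in C^1([0,\infty))$ and $\dot\bM=\bM\times\bo$, where $\bo=\bI^{-1}\bM+\ba(\bv)$.
\item[\rm(iii)] $\cE(t)+\int_s^t\cP\le\cE(s)$ for $s=0$, for almost all $s>0$, and all $t\ge s$.
\item[\rm(iv)] For each $\bp\in\mathcal D$, the function $(\bv+\bo\times\bx,\bp)$ is locally absolutely continuous on $[0,\infty)$, and
\begin{equation}\label{weak}
\rho\frac{d}{dt}(\bv+\bo\times\bx,\bp)=\rho(\bv\otimes\bv,\nabla\bp)-2\rho(\bo\times\bv,\bp)-(\bS,\nabla\bp).
\end{equation}
\end{itemize}
\end{definition}

The next theorem, proved in the Appendix, ensures that our negative results are not vacuous.

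\begin{theorem}\label{T0}
For every $(\bv_0,\bM_0)\in H\times\R^3$ there is a weak solution with these initial data.
\end{theorem}

Along a weak solution, $\ell:=|\bM|$ is constant, and $\|\bv\|_2$ and $\bo$ are bounded. In terms of the Euler field $\bg:=\bM\times\bI^{-1}\bM$, we have
\begin{equation}\label{M}
\dot\bM=\bg+\bM\times\ba,\qquad\dot R=-\ba\cdot\bg .
\end{equation}
The zeros of $\bg$ correspond to the permanent rotations. We say that the solution {\em converges} if
\[
\|\bv(t)\|_2+|\bo(t)-\bar\bo|\to0\quad\text{for some $\bar\bo$ with }\bar\bo\times\bI\bar\bo=\bm0,
\]
and that it {\em converges exponentially} if this quantity is $O({\rm e}^{-t/c})$.

To dispose of the exceptional times in (iii), set $\cE^*(t):=\sup_{t'\ge t}\cE(t')$. Then $\cE\le\cE^*$, with equality at $t=0$ and almost everywhere, and
\begin{equation}\label{en}
\cE^*(t)+\int_s^t\cP\le\cE^*(s)\qquad\text{for {\em all} }t\ge s\ge0 .
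\end{equation}
Indeed, for $s<t$ one applies (iii) at admissible initial times decreasing to $s$. We write
\[
\cE_\infty:=\lim_{t\to\infty}\cE^*(t),\qquad e(t):=\cE^*(t)-\cE_\infty,
\]
so that $\int_t^\infty\cP\le e(t)$ and $e(t)\downarrow0$.

\section{Large-Time Behavior of Weak Solutions. Preliminary Results}
Condition (V) is not used in this section. We first show that the liquid always comes to relative rest.

\begin{proposition}\label{P1}
For every weak solution, $\|\bv(t)\|_2\to0$ and $R(t)\to\cE_\infty$.
\end{proposition}
\Pf Since $\cP\in L^1(0,\infty)$ and $\lambda$ is arbitrary in \eqref{vP}, we have $\int_{t-1}^t\|\bv\|_2^2\to0$. By (iii) and \eqref{M},
\[
E(t)\le E(s)+c\int_{t-1}^t\|\bv\|_2\quad\text{for almost all }s\in(t-1,t).
\]
Integration in $s$ gives $E(t)\to0$. The second claim follows because $R$ is continuous and equals $\cE^*-E$ almost everywhere. \QED

The next estimate is the basis of all our positive results. If $\tau_*=0$, we define
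\[
\kappa(\lambda):=\min\{\gamma(\lambda),\lambda m(\lambda)\},\qquad\lambda\in(0,1].
\]
This function is as in Lemma \ref{L2}, and $\Theta$ will denote the function associated with it there.

\begin{proposition}\label{P2}
Let $\tau_*=0$, let $J\subset[0,\infty)$ be a closed interval of length one, and let $\lambda\in(0,1]$. If $\int_J\cP\le\lambda\kappa(\lambda)$, then
\[
\Big(\int_J\|\bv\|_2^2\Big)^{1/2}+\max_J|\bg|+\int_J|\dot\bM|\le c\lambda,
\]
with $c$ independent of $J$ and $\lambda$.
\end{proposition}
\Pf Lemma \ref{L3} gives
\begin{equation}\label{small}
\int_J\|\bv\|_2^2\le c\lambda^2,\qquad\int_J\|\bS\|_1\le c\lambda .
\end{equation}
Fix $\chi\in C_0^\infty(\cC)$ with $2\rho\int\chi=1$, and put $\bp_i:=\operatorname{curl}(\chi\be_i)\in\mathcal D$. Since $\operatorname{curl}(\bo\times\bx)=2\bo$, we have $\rho(\bo\times\bx,\bp_i)=\omega_i$. By \eqref{weak}, the vector $\bm y$ with components $y_i:=\omega_i+\rho(\bv,\bp_i)$ satisfies
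\begin{equation}\label{y}
\dot y_i=\rho(\bv\otimes\bv,\nabla\bp_i)-2\rho(\bo\times\bv,\bp_i)-(\bS,\nabla\bp_i).
\end{equation}
Set $\bm z:=\bI\bm y-\bM$. From \eqref{M} and \eqref{y} we get
\[
|\bm z|\le c\|\bv\|_2,\qquad\bg=-\dot{\bm z}+\bm f,\qquad|\bm f|\le c(\|\bv\|_2+\|\bS\|_1).
\]
Also $|\dot\bg|\le c(|\bg|+\|\bv\|_2)$, by \eqref{M}. Let $G:=\max_J|\bg|$, and let $\zeta\ge0$ be a translate of a fixed smooth function, supported in the interior of $J$ and with integral one. An integration by parts and \eqref{small} yield
\[
\min_J|\bg|^2\le\int_J\zeta|\bg|^2=\int_J\big[(\dot\zeta\bg+\zeta\dot\bg)\cdot\bm z+\zeta\bg\cdot\bm f\big]\le c(G\lambda+\lambda^2).
\]
On the other hand, Gronwall's lemma gives $G\le c(\min_J|\bg|+\lambda)$. Hence $G^2\le c(G\lambda+\lambda^2)$, that is, $G\le c\lambda$. The bound on $\dot\bM$ follows from \eqref{M}. \QED

For an eigenvalue $\Lambda$ of $\bI$, put
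\[
d_\Lambda:=\operatorname{dist}(\bM,\ker(\bI-\Lambda)),\qquad h_\Lambda:=R-\frac{\ell^2}{2\Lambda}.
\]
Write $\bM=\bM'+\bM''$, with $\bM'$ in the kernel and $\bM''$ orthogonal to it, and set $\bm n:=(\bI^{-1}-\Lambda^{-1})\bM''$. Then $|\bm n|\asymp d_\Lambda$, $\bm n\perp\bM'$, $h_\Lambda=\frac12\bM''\cdot\bm n$ and $\bg=\bM\times\bm n$. In particular, $|\bg|\ge(|\bM'|-d_\Lambda)|\bm n|$. It follows that
\begin{equation}\label{geo}
\begin{gathered}
|h_\Lambda|\le cd_\Lambda^2,\qquad h_C\asymp d_C^2,\qquad-h_A\asymp d_A^2,\\
|\bg|\le cd_\Lambda,\qquad d_\Lambda\le c|\bg|\ \text{ if }d_\Lambda\le\ell/2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{P3}
Let $\tau_*=0$. For every weak solution there is an eigenvalue $\Lambda$ of $\bI$ such that $\cE_\infty=\ell^2/2\Lambda$ and
\begin{equation}\label{delta}
\delta(t):=\|\bv(t)\|_2+|\bo(t)-\bM(t)/\Lambda|\asymp\|\bv(t)\|_2+d_\Lambda(t)\to0 .
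\end{equation}
Moreover, $e(t)\le c\,\Theta(t/c)^2$. If $\int_0^1\lambda\,d\lambda/\kappa(\lambda)<\infty$, then $\dot\bM\in L^1(0,\infty)$ and the solution converges.
\end{proposition}
\Pf By Proposition \ref{P2}, $\bg(t)\to\bm0$. If $\ell>0$, the zeros of $\bg$ on the sphere $|\bM|=\ell$ form the disjoint compact sets $\{d_\Lambda=0\}$. Since $\bM$ is continuous, it approaches one of them. If $\ell=0$, any $\Lambda$ will do. Together with Proposition \ref{P1}, this proves the first assertions, because $\bo-\bM/\Lambda=\bm n+\ba$.

Now let $n$ be large, and suppose that $e(n)-e(n+1)\le\lambda\kappa(\lambda)$. By \eqref{en}, Proposition \ref{P2} applies on $[n,n+1]$. We may thus choose $t$ in this interval with $\cE(t)=\cE^*(t)$ and $E(t)\le c\lambda^2$. By \eqref{geo},
\[
e(n+1)\le e(t)=E(t)+h_\Lambda(t)\le E(t)+c|\bg(t)|^2\le c\lambda^2 .
\]
It remains to apply Lemma \ref{L2} with $e_n=e(n)$ and $L_n=\int_n^{n+1}|\dot\bM|$. \QED

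\section{Fast and Slow Motions}
In this section we assume (V). By Lemma \ref{L3}, every weak solution then satisfies
\begin{equation}\label{coer}
E\le c\cP\ \text{ almost everywhere},\qquad\int_t^\infty\|\bv\|_2^2\le c\,e(t).
\end{equation}
If in addition $\tau_*=0$, we define the {\em relaxation profile} $\theta$ by
\begin{equation}\label{theta}
\int_{\theta(t)}^1\frac{d\tau}{\gamma(\tau)}=t,\qquad\text{so that}\quad\dot\theta=-\gamma(\theta),\quad\int_0^t\theta=2\int_{\theta(t)}^1\mu(\tau)\,d\tau .
\end{equation}
On $(0,1]$ we have $\gamma(\lambda)\le c\lambda$, and hence $\kappa\asymp\gamma$. Therefore $\theta$ decreases to zero, $\theta(t)\ge{\rm e}^{-ct}$, and $\Theta(t)\le\theta(t/c)$.

We begin by showing that a rotation of non-minimal energy can only be approached rapidly.

\begin{proposition}\label{P4}
Suppose that either {\rm (i)} $\cE_\infty=\ell^2/2A$, or {\rm (ii)} $A<B<C$, $\ell>0$ and $d_B(t)\to0$. Then the solution converges exponentially.
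\end{proposition}
\Pf (i) Almost everywhere, $0\le e=E+h_A$. By \eqref{geo} and \eqref{coer}, this gives $e\le E\le c\cP$ and $d_A^2\le cE$. Lemma \ref{L1}(i) and \eqref{en} show that $e$ decays exponentially. Also, $|\dot\bM|\le c\|\bv\|_2$ almost everywhere. By \eqref{coer}, $\bM$ then tends exponentially to a limit, at which $d_A=0$. Finally, $E\le e+cd_A^2$ at all times.

(ii) Here $\cE_\infty=\ell^2/2B$, and $M_2$ tends to $\ell$ or to $-\ell$. Put $b_1=1/A-1/B$, $b_3=1/B-1/C$ and $U_\pm=\sqrt{b_1}M_1\pm\sqrt{b_3}M_3$. Then $h_B=\frac12U_+U_-$, and \eqref{M} gives
\[
\dot U_\pm=\mp\sqrt{b_1b_3}\,M_2U_\pm+O(\|\bv\|_2).
\]
We may thus rename these two functions $U_1,U_2$ in such a way that, for large $t$,
\[
\dot U_1=\sigma U_1+O(\|\bv\|_2),\qquad\dot U_2=-\sigma U_2+O(\|\bv\|_2),\qquad\sigma(t)\ge\sigma_0>0 .
\]
Since $U_1$ is bounded, \eqref{coer} yields
\[
|U_1(t)|\le c\int_t^\infty{\rm e}^{-\sigma_0(s-t)}\|\bv(s)\|_2\,ds\le c\sqrt{e(t)} .
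\]
From $e=E+\frac12U_1U_2$ we infer that $e\le c(E+U_2^2)$ almost everywhere. Moreover, $\frac d{dt}U_2^2\le-\sigma_0U_2^2+cE$. By \eqref{en} and \eqref{coer}, the function $e+\eta U_2^2$ satisfies the hypothesis of Lemma \ref{L1}(i) if $\eta>0$ is small. Hence $e$, $U_2$ and $U_1$ decay exponentially. So do $d_B$ and $E\le e+cd_B^2$. \QED

For the rest of the section let $A<C$ and $\ell>0$. We write $h:=h_C\ge0$, and introduce
\[
W:=2h-\Big(\cE^*-\frac{\ell^2}{2C}\Big).
\]
Notice that $W\le h-E$, with equality at $t=0$ and almost everywhere. Thus $W>0$ means that the precession stores more energy than the relative motion of the liquid. The next result shows that this state persists, and bounds its decay from below.

\begin{proposition}\label{P5}
There is $k>0$, depending only on $\cS$, with the following property. Suppose that, for some $t_0\ge0$,
\begin{equation}\label{cone}
W(t_0)>0,\qquad k\ell\,\beta\Big(\cE^*(t_0)-\frac{\ell^2}{2C}\Big)\le1 .
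\end{equation}
Then $W>0$ on $[t_0,\infty)$. If $\tau_*>0$, then $\inf_{t\ge t_0}h(t)>0$. If $\tau_*=0$, then $d_C(t)\ge c^{-1}\theta(ct)$ for large $t$.
\end{proposition}
\Pf We have $|\bg|\le\ell\sqrt{2h/A}$. By \eqref{M} and \eqref{aD}, there is $k$, depending only on $\cS$, such that
\[
2|\dot h|\le k\ell\sqrt{h/2}\,\min\big\{\sqrt E,\ \|\bD(\bv)\|_1\big\}.
\]
Consider $t\ge t_0$ outside a null set, so that $W=h-E$. If $h\le2E$, then $2|\dot h|\le k\ell E\le\cP$, by \eqref{cone} and because $E(t)\le\cE^*(t_0)-\ell^2/2C$. If $h>2E$, then $h<2W$, and we use \eqref{young} with $\lambda=k\ell\sqrt W$. In both cases,
\[
2|\dot h|\le\cP+f(W),\qquad f(W):=|\cC|\,k\ell\sqrt{W_+}\;\gamma\big(k\ell\sqrt{W_+}\big).
\]
Consequently, by \eqref{en},
\[
W(t)-W(s)\ge\int_s^t(2\dot h+\cP)\ge-\int_s^tf(W),\qquad t\ge s\ge t_0 .
\]
If $\tau_*>0$, small positive constants solve $\dot w=-f(w)$. If $\tau_*=0$, this equation is solved by
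\[
w(t)=(k\ell)^{-2}\,\theta\big(t_1+\tfrac12|\cC|k^2\ell^2(t-t_0)\big)^2,
\]
and $w(t_0)\le W(t_0)$ if $t_1$ is large. Lemma \ref{L1}(ii) gives $h\ge W\ge w>0$, which proves all the claims. \QED

Let $\Lambda_-$ be the largest eigenvalue of $\bI$ smaller than $C$. We denote by $\cU$ the interior, in $H\times\R^3$, of the set of data for which
\begin{equation}\label{U}
E(0)<h(0),\qquad\cE(0)<\frac{\ell^2}{2\Lambda_-},\qquad k\ell\,\beta\big(E(0)+h(0)\big)\le1 .
\end{equation}
Every weak solution with data in $\cU$ satisfies \eqref{cone} with $t_0=0$.

\begin{remark}\label{RU}\rm
The set $\cU$ is not empty. Indeed, the third condition in \eqref{U} follows from the second if $\ell^2\le2A$ and $k\ell\beta(1)\le1$. The first two are open conditions, and they hold if $\bv_0=\bm0$ and $h(0)>0$ is small. If $\mu(\tau)\to\infty$ as $\tau\to0$, no restriction on $\ell$ is needed: by Lemma \ref{L3}, it suffices that $E(0)<h(0)$ and that $h(0)$ be small, depending on $\ell$.
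\end{remark}

It remains to follow the motion along the circle of stable rotations when $A<B=C$. In this case $d_C=|M_1|$ and $2h=\alpha M_1^2$, where $\alpha:=1/A-1/C$. If $M_1\to0$, then for large $t$ the complex number $Z:=M_2+{\rm i}M_3$ has a continuous argument $\varphi(t)$.

\begin{proposition}\label{P6}
Let $A<B=C$ and $\tau_*=0$. Suppose that \eqref{cone} holds and that $\Lambda=C$ in Proposition {\rm\ref{P3}}. Then, for all sufficiently large $s$ and all $t\ge s$,
\begin{equation}\label{drift}
\Big|\,|\varphi(t)-\varphi(s)|-\alpha\int_s^t|M_1|\,\Big|\le\frac\alpha2\int_s^t|M_1|+c|M_1(s)| .
\end{equation}
\end{proposition}
\Pf By Proposition \ref{P5}, we have $0<h\le e<2h=\alpha M_1^2$ on $[t_0,\infty)$. In particular, $M_1$ has constant sign. The equation $\dot\bM=\bM\times\bo$ gives $\dot Z=-{\rm i}\omega_1Z+{\rm i}M_1(\omega_2+{\rm i}\omega_3)$, whence
\[
\dot\varphi=-\alpha M_1-a_1+M_1\operatorname{Re}\frac{a_2+{\rm i}a_3}{Z}.
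\]
Since $|Z|\to\ell$, it follows from \eqref{coer} that, for almost all large $t$,
\[
|\dot\varphi+\alpha M_1|\le c\sqrt\cP\le\frac{\sqrt{\alpha e}}2+\frac{c\,\cP}{\sqrt e}\le\frac\alpha2|M_1|+\frac{c\,\cP}{\sqrt e}.
\]
Finally, the inequality $\int_t^\infty\cP\le e(t)$ implies
\[
\int_s^\infty\frac{\cP}{\sqrt e}\le2\Big(\int_s^\infty\cP\Big)^{1/2}\le2\sqrt\alpha\,|M_1(s)| .
\]
Integration over $(s,t)$ now proves \eqref{drift}. \QED

\section{Range of Validity of the Conjecture. Main Results}
We can now decide the conjecture for every body and every liquid satisfying (V).

\begin{theorem}\label{T1}
Let $\cC$ be any nonempty bounded open set, and let the liquid obey \eqref{law}, \eqref{growth} and {\rm (V)}. Then every weak solution converges to a permanent rotation if and only if one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $A=B=C$;
\item[\rm(b)] $B<C$ and $\tau_*=0$;
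\item[\rm(c)] $A<B=C$ and $\int_0^1\mu(\tau)\,d\tau<\infty$.
\end{itemize}
If none of them holds, then no weak solution with data in the nonempty open set $\cU$ converges. If $\tau_*>0$, these solutions stay at a positive distance from all permanent rotations. If $\tau_*=0$, the $\Omega$-limit set of each of them is the entire circle
\[
\{(\bm0,\bM):\ M_1=0,\ |\bM|=\ell\}.
\]
\end{theorem}
\Pf In case (a) we have $R\equiv\ell^2/2A$, so Propositions \ref{P1} and \ref{P4}(i) apply.

In case (b), take $\Lambda$ from Proposition \ref{P3}. If $\Lambda=A$, Proposition \ref{P4}(i) applies again. Otherwise $\Lambda$ is a simple eigenvalue. The continuous curve $\bM(t)$ then approaches a set of at most two points, and so it has a limit.

In case (c), we necessarily have $\tau_*=0$, and $\lambda/\kappa(\lambda)\asymp\mu(\lambda)$. Convergence follows from Proposition \ref{P3}.

Suppose now that (a), (b) and (c) all fail. Then $A<C$. Take any weak solution with data in $\cU$; such solutions exist by Theorem \ref{T0} and Remark \ref{RU}. If $\tau_*>0$, Proposition \ref{P5} and \eqref{U} give
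\[
\frac{\ell^2}{2C}<\inf_tR(t)\le\sup_tR(t)<\frac{\ell^2}{2\Lambda_-}.
\]
Hence $\bM(t)$ stays in a compact set on which $\bg$ does not vanish.

If $\tau_*=0$, then $A<B=C$ and $\int_0^1\mu=\infty$. The second condition in \eqref{U} forces $\Lambda=C$, so that $M_1\to0$. By Proposition \ref{P5} and \eqref{theta}, however, $\int_0^\infty|M_1|=\infty$. Thus \eqref{drift} gives $|\varphi(t)|\to\infty$, and every point of the circle is a limit point. \QED

\begin{remark}\rm
If $A<B=C$, then by Remark \ref{RU} the set $\cU$ contains {\em every} sufficiently slow rigid initial motion ($\bv_0=\bm0$) other than a permanent rotation. If $\tau_*>0$ and $A<C$, there are also explicit non-convergent solutions: take a small nonconstant periodic solution $\bo$ of Euler's equations, with $\bv=\bm0$ and $\bS=\bm T_{\dot\bo}$.
\end{remark}

We turn to the rate of relaxation. Recall that $\delta$ and $\theta$ are defined in \eqref{delta} and \eqref{theta}.

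\begin{theorem}\label{T2}
In the setting of Theorem {\rm\ref{T1}}, let $\tau_*=0$.
\begin{itemize}
\item[\rm(i)] Every weak solution satisfies $\delta(t)\le c\,\theta(t/c)$. If $\mu$ is bounded near $0$, every weak solution converges exponentially.
\item[\rm(ii)] Consider a weak solution with data in $\cU$ (for $A<C$), or, if $\mu(\tau)\to\infty$ as $\tau\to0$, any weak solution that does not converge exponentially. Then $\Lambda=C>A$, and, for large $t$,
\[
c^{-1}\theta(ct)\le\delta(t)\le c\,\theta(t/c).
\]
\item[\rm(iii)] Let $A<B=C$, and take a solution as in {\rm (ii)}. If $\int_0^1\mu=\infty$, then $|\varphi(t)|\asymp\int_0^t\theta$ for large $t$. If $\int_0^1\mu<\infty$, then, for large $t$,
\[
c^{-1}\int_{ct}^\infty\theta\le|\bM(t)-\bM(\infty)|\le c\int_{t/c}^\infty\theta .
\]
\end{itemize}
\end{theorem}
\Pf (i) If $\Lambda=C$, then $E+h_C\le e$. Hence $\delta\le c\sqrt e\le c\,\theta(t/c)$, by \eqref{geo} and Proposition \ref{P3}. In the other cases Proposition \ref{P4} applies, and we use $\theta(t)\ge{\rm e}^{-ct}$. If $\mu$ is bounded near $0$, then $\theta$ decays exponentially, and so does $|\dot\bM|\le c\delta$.

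(ii) For data in $\cU$, the claim follows from \eqref{U}, Proposition \ref{P5} and (i). Now let $\mu(\tau)\to\infty$, and suppose that the solution does not converge exponentially. By Proposition \ref{P4}, $\Lambda=C>A$ and $\ell>0$. Since $e(t)\to0$, Lemma \ref{L3} shows that the second condition in \eqref{cone} holds for all large $t_0$.

If $W\le0$ for all large times, then $e\le2E\le c\cP$ at almost all such times. In that case $e$, $\delta$ and $\dot\bM$ would decay exponentially, contrary to our assumption. Therefore \eqref{cone} holds for some $t_0$, and Proposition \ref{P5} applies.

(iii) By the preceding argument, \eqref{cone} holds, and $c^{-1}\theta(ct)\le|M_1(t)|\le c\,\theta(t/c)$ for large $t$. The first claim follows from \eqref{drift} and the monotonicity of $\theta$. In the second, the upper bound follows from $|\dot\bM|\le c\delta$. For the lower bound, \eqref{drift} gives
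\[
\frac\alpha2\int_t^\infty|M_1|\le|\varphi(\infty)-\varphi(t)|+c|M_1(t)|\le c|\bM(t)-\bM(\infty)|
\]
for large $t$. \QED

For a power law with $p<2$ we have $\mu(\tau)\asymp\tau^{-(2-p)/(p-1)}$ and $\theta(t)\asymp(1+t)^{-(p-1)/(2-p)}$. The two theorems then read as follows.

\begin{corollary}\label{C1}
Let $\bS=2\mu_0|\bD|^{p-2}\bD$, with $6/5<p<2$. Every weak solution converges if and only if $p>3/2$ or the body is not of the type $A<B=C$. Each weak solution either converges exponentially or satisfies
\[
\delta(t)\asymp t^{-(p-1)/(2-p)}\quad\text{for large }t,
\]
and the latter occurs for all data in $\cU$. For solutions of the latter kind with $A<B=C$, and for large $t$,
\[
\begin{aligned}
|\varphi(t)|&\asymp t^{(3-2p)/(2-p)}&&\text{if }p<3/2,\\
|\varphi(t)|&\asymp\log t&&\text{if }p=3/2,\\
|\bM(t)-\bM(\infty)|&\asymp t^{-(2p-3)/(2-p)}&&\text{if }p>3/2 .
\end{aligned}
\]
\end{corollary}

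\begin{remark}\rm
Our results measure $\bv$ in $L^2$. For Navier--Stokes liquids in smooth cavities, decay in stronger norms follows from eventual regularity \cite{GMZ,Ga,MPS}. We make no such claim for general liquids.
\end{remark}

\section{On Liquids whose Viscosity Vanishes at Rest}
We now drop (V), which can fail only if $\tau_*=0$. The last part of the following theorem is proved by concentrating the test function of Proposition \ref{P2} in a layer along the wall, in the manner of Kato's corrector \cite{Ka}.

\begin{theorem}\label{T3}
Let $\tau_*=0$. For every weak solution, $\bv(t)\to\bm0$ in $L^2$. Moreover, the angular velocity referred to an inertial frame tends to $\bm K/\Lambda$, where $\bm K$ is the constant angular momentum and $\Lambda\in\{A,B,C\}$. Every weak solution converges in each of the following cases:
\begin{itemize}
\item[\rm(i)] $A<B<C$;
\item[\rm(ii)] $\int_0^1\big(\mu(\lambda)+1/m(\lambda)\big)\,d\lambda<\infty$, in particular for power laws with $3/2<p<3$;
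\item[\rm(iii)] $\cC$ is a Lipschitz domain, and the liquid obeys a power law with $2<p<2+\sqrt2$.
\end{itemize}
\end{theorem}
\Pf The first assertions restate \eqref{delta}, since $|\bo-\bM/\Lambda|$ does not depend on the frame. In case (i) all eigenvalues are simple, so $\bM(t)$ approaches a finite set.

For (ii), use Proposition \ref{P3} and the inequality $\lambda/\kappa(\lambda)\le2\mu(\lambda)+1/m(\lambda)$. For a power law, $m(\lambda)\asymp\lambda^{p-2}$ if $p\ge2$, and $m\asymp1$ if $p\le2$.

In case (iii) we have $\kappa(\lambda)\asymp\lambda^{p-1}$ and $\cP\asymp\|\nabla\bv\|_p^p\asymp\|\bS\|_{p'}^{p'}$. For large $T$, put
\[
Q:=T^{-p/(p-2)},\qquad\varepsilon:=Q^{(p-2)/(3p-2)} .
\]
By Proposition \ref{P3}, $\int_T^\infty\cP\le e(T)\le cTQ$. The constants below do not depend on $T$.

Let $\cC_\varepsilon$ be the set of points of $\cC$ within distance $\varepsilon$ of $\partial\cC$. Since $\cC$ is Lipschitz, $|\cC_\varepsilon|\le c\varepsilon$, and Hardy's inequality gives $\|\bv\|_{L^p(\cC_\varepsilon)}\le c\varepsilon\cP^{1/p}$. In the definition of $\bm y$, choose $\chi$ constant in $\cC\setminus\cC_\varepsilon$, with $|\nabla^j\chi|\le c\varepsilon^{-j}$ for $j=1,2$. The fields $\bp_i$ then vanish outside $\cC_\varepsilon$. From \eqref{y} and H\"older's inequality we obtain, for almost all $t$,
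\[
|\bm y-\bI^{-1}\bM|\le c\cP^{1/p},\qquad
|\dot{\bm y}|\le c\big(\varepsilon^{1-\frac2p}\cP^{\frac2p}+\varepsilon^{1-\frac1p}\cP^{\frac1p}+\varepsilon^{\frac1p-2}\cP^{1-\frac1p}\big).
\]
On integrating over $(T,3T)$, H\"older's inequality allows us to replace $\cP$ by $Q$. The last two terms then equal $Q^{p/(3p-2)}$, and the first is smaller because $Q\le\varepsilon$. Hence
\[
\int_T^{3T}|\dot{\bm y}|\le cTQ^{p/(3p-2)}=cT^{1-\frac{p^2}{(p-2)(3p-2)}} .
\]

Every unit interval in $[T,3T]$ contains a time at which $\cP\le cTQ$ and $|\bm y-\bI^{-1}\bM|\le c(TQ)^{1/p}$. By Proposition \ref{P2}, the oscillation of $\bM$ on such an interval is also at most $c(TQ)^{1/p}$. Therefore
\[
\operatorname*{osc}_{[T,2T]}\bM\le c\Big(T^{-\frac2{p(p-2)}}+T^{1-\frac{p^2}{(p-2)(3p-2)}}\Big).
\]
The second exponent is negative when $p^2-4p+2<0$, which holds for $2<p<2+\sqrt2$. Summing over $T=2^j$, we conclude that $\bM(t)$ has a limit. \QED

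\begin{remark}\rm
By Corollary \ref{C1} and Theorem \ref{T3}, for power laws with $6/5<p<3$ the conjecture holds for all bodies if and only if $p>3/2$. In Lipschitz cavities this equivalence extends to $p<2+\sqrt2$, and so includes the Smagorinsky exponent $p=3$. For larger $p$, and at least two equal moments of inertia, we leave open whether $\bo(t)$ has a limit in the body frame.
\end{remark}

\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix}
{\bf Proof of Lemma \ref{L1}.} In (i), $y$ is nonincreasing, so that $(1+k)y(t+1)\le y(t)$.

In (ii), suppose that $W(t)<w(t)$ for some $t$. Let $t_*$ be the supremum of the set of $s\in[t_0,t]$ with $W(s)\ge w(s)$, and take $s_j\to t_*$ in this set. Since $f(W)\le f(w)$ on $(t_*,t)$, we have
\[
W(t)\ge w(s_j)-\int_{s_j}^{t_*}f(W)-\int_{t_*}^tf(w)\longrightarrow w(t),
\]
a contradiction. \QED

\noindent{\bf Proof of Lemma \ref{L2}.} Put $\lambda_j=2^{-j}$, $q_j=\lambda_j\kappa(\lambda_j)$ and $\Delta_n=e_n-e_{n+1}$. Increasing $n_0$, we may assume that $\Delta_n\le q_0$ for $n\ge n_0$. For $j\ge0$, let
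\[
N_j:=\{n\ge n_0:\ q_{j+1}<\Delta_n\le q_j\}.
\]
If $n$ is the least element of $N_j$, summing $\Delta$ over the other elements gives $(\#N_j-1)q_{j+1}\le e_{n+1}\le c_0\lambda_j^2$. Since $\kappa(\lambda)\le\lambda$, it follows that
\begin{equation}\label{count}
\#N_j\le(1+4c_0)\frac{\lambda_{j+1}}{\kappa(\lambda_{j+1})}\le c_1\int_{\lambda_{j+2}}^{\lambda_{j+1}}\frac{d\lambda}{\kappa(\lambda)},\qquad c_1:=2(1+4c_0).
\end{equation}
If $\Delta_n=0$, the hypothesis gives $L_n=0$. Hence
\[
\sum_{n\ge n_0}L_n\le c_0\sum_j\lambda_j\#N_j\le4c_0c_1\int_0^1\frac{\lambda\,d\lambda}{\kappa(\lambda)} .
\]
Next, for large $n$ choose $j\ge0$ with $\lambda_{j+2}<\Theta(n/2c_1)\le\lambda_{j+1}$. By \eqref{count}, at most $n/2$ indices $i\ge n_0$ have $\Delta_i>q_j$. Thus $\Delta_i\le q_j$ for some $i\in[n_0,n-1]$, and
\[
e_n\le e_{i+1}\le c_0\lambda_j^2\le16c_0\Theta(n/2c_1)^2 .
\]
\QED

\noindent{\bf Proof of Theorem \ref{T0}.} We use two known results.

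\smallskip
(B) \cite[Theorem 3.6 and Proposition 3.12]{Br}. {\em Let $\Psi$ be a proper, convex, lower semicontinuous function on a Hilbert space, let $F$ be a Lipschitz map of that space, and let $\Psi(X_0)<\infty$. Then the problem $\dot X+\partial\Psi(X)\ni F(X)$, $X(0)=X_0$, has a global solution with $\dot X\in L^2(0,T)$ for all $T$.}

\smallskip
(L) \cite[Theorem 2.2 and Corollary 2.4]{BDS}; see also \cite[Lemma 2.7]{ST}. {\em Let $Q_0=I_0\times B_0\subset\R\times\R^3$ be a parabolic cylinder, and let $1<\sigma<\min\{r,r'\}$. Let $\bw_n$ be solenoidal, bounded in $L^\infty(I_0;L^\sigma(B_0))$, and convergent to zero weakly in $L^r(I_0;W^{1,r}(B_0))$ and strongly in $L^\sigma(Q_0)$. Suppose that
\[
-\int_{Q_0}\bw_n\cdot\partial_t\bm\xi=\int_{Q_0}(\bm G_n+\bm F_n):\nabla\bm\xi\quad\text{for all solenoidal }\bm\xi\in C_0^\infty(Q_0),
\]
where $\bm G_n\rightharpoonup\bm0$ in $L^{r'}(Q_0)$ and $\bm F_n\to\bm0$ in $L^\sigma(Q_0)$. Then there are a smooth $\zeta$, with $1_{Q_0/8}\le\zeta\le1_{Q_0/6}$, and sets $O_{n,j}\subset Q_0$ such that, for all large $j$,}
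\[
\limsup_n|O_{n,j}|\le c2^{-j},\qquad\limsup_n\Big|\int_{Q_0\setminus O_{n,j}}\zeta\,\bm G_n:\nabla\bw_n\Big|\le c2^{-j/r}.
\]

{\em Step 1: approximation.} Put $\gamma_n(\tau):=\gamma(\tau)+\tau^{r'-1}/n$. The corresponding map $\bG_n$ has a continuous inverse $\bm\Sigma_n$, which is the gradient of the convex function $\phi_n(\bD)=\int_0^{|\bD|}\gamma_n^{-1}$. Uniformly in $n$,
\[
|\bm\Sigma_n(\bD)|\le c(1+|\bD|^{r-1}),\qquad\bm\Sigma_n(\bD):\bD\ge c^{-1}|\bD|^r-c .
\]
Let $J_n$ be convolution with an even mollifier of radius $1/n$, acting on zero extensions, and set $\bm N_n(\bv):=J_n(J_n\bv\otimes J_n\bv)$. Then $(\bm N_n(\bv),\nabla\bv)=0$ for $\bv\in V$.

We replace $\bS$ by $\bm\Sigma_n(\bD(\bv))$ and $\bv\otimes\bv$ by $\bm N_n(\bv)$ in \eqref{weak}. Since $\rho(\bv+\bo\times\bx,\bp)=\langle\bv,\bp\rangle-\bM\cdot\ba(\bp)$, the resulting system consists of $\dot\bM=\bM\times\bo$ and, for $\bp\in V$,
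\[
\langle\dot\bv,\bp\rangle+(\bm\Sigma_n(\bD(\bv)),\bD(\bp))=(\bM\times\bo)\cdot\ba(\bp)-\rho(\Div\bm N_n(\bv)+2\bo\times\bv,\bp).
\]
This has the form considered in (B), in the space $(H,\langle\cdot,\cdot\rangle)\times\R^3$. Here $\Psi=\int_\cC\phi_n(\bD(\bv))$ if $\bv\in V$, and $\Psi=\infty$ otherwise, while $F$ is Lipschitz on bounded sets.

Take data $(\bv_{0n},\bM_0)$, with $\bv_{0n}\in V$ and $\bv_{0n}\to\bv_0$ in $H$. Compose $F$ with the radial retraction onto a large ball, and apply (B). As long as the solution $(\bv_n,\bM_n)$ lies in the ball, the choice $\bp=\bv_n$ and the identity $\dot\bM_n\cdot\bo_n=0$ give
\begin{equation}\label{enn}
\cE_n(t)+\int_s^t(\bS_n,\bD(\bv_n))=\cE_n(s),\qquad\bS_n:=\bm\Sigma_n(\bD(\bv_n)).
\end{equation}
Hence the solution never leaves the ball, and it solves the approximate system for all times.

{\em Step 2: passage to the limit.} By \eqref{enn}, for each $T$ the sequence $\bv_n$ is bounded in $L^\infty(0,T;H)\cap L^r(0,T;V)$, the sequence $\bS_n$ in $L^{r'}$, and $\bM_n$ in $W^{1,\infty}$. The equation shows that $\langle\bv_n,\bp\rangle$ is equicontinuous for each $\bp\in\mathcal D$. Along a subsequence, therefore, $\bS_n\rightharpoonup\bS$ in $L^{r'}$ and $\bv_n\rightharpoonup\bv$ in $L^r(0,T;V)$. Moreover, locally uniformly in $t$,
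\[
\bM_n(t)\to\bM(t),\qquad\bv_n(t)\rightharpoonup\bv(t)\ \text{ in }H,\qquad\bo_n(t)\to\bo(t).
\]
Since $V\subset H$ is compact, $\bv_n\to\bv$ strongly in $L^r(0,T;H)$, and we may assume that $\bv_n(t)\to\bv(t)$ in $H$ for almost all $t$.

By interpolation, $\bv_n$ is bounded in $L^q((0,T)\times\cC)$, with $q=\frac53\min\{r,2\}>2$. Thus $\bm N_n(\bv_n)\to\bv\otimes\bv$ in $L^\sigma$ for some $\sigma\in(1,\min\{r,r'\})$. This proves (ii) and (iv) of Definition \ref{D1}. Notice also that
\begin{equation}\label{Gn}
\bG(\bS_n)=\bD(\bv_n)-\tfrac1n|\bS_n|^{r'-2}\bS_n\rightharpoonup\bD(\bv)\quad\text{in }L^r .
\end{equation}

{\em Step 3: the constitutive law.} Let $Q_0$ be a parabolic cylinder compactly contained in $(0,\infty)\times\cC$. We apply (L) with
\[
\begin{gathered}
\bw_n=\bv_n-\bv+(\bo_n-\bo)\times\bx,\qquad\bm G_n=(\bS-\bS_n)/\rho,\\
\bm F_n=\bm N_n(\bv_n)-\bv\otimes\bv+2\nabla\Delta^{-1}(\bo_n\times\bv_n-\bo\times\bv),
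\end{gathered}
\]
where $\Delta^{-1}$ is the inverse of the Dirichlet Laplacian in $B_0$. By monotonicity,
\[
\pi_n:=(\bS_n-\bS):(\bG(\bS_n)-\bG(\bS))\ge0 .
\]
Since $\bD(\bw_n)=\bD(\bv_n)-\bD(\bv)$, \eqref{Gn} gives
\[
\pi_n=-\rho\,\bm G_n:\nabla\bw_n+(\bS_n-\bS):(\bD(\bv)-\bG(\bS))+o(1)\quad\text{in }L^1(Q_0).
\]
The integral over $Q_0$ of $\zeta$ times the second term tends to zero. Its integral over $O_{n,j}$ is at most $c\|\bD(\bv)-\bG(\bS)\|_{L^r(O_{n,j})}$ in absolute value. It follows from (L) that
\[
\lim_{j\to\infty}\ \limsup_n\int_{Q_0\setminus O_{n,j}}\zeta\pi_n=0 .
\]
Hence $\pi_n\to0$ in measure on $Q_0/8$, and almost everywhere along a subsequence.

At a point where $\pi_n\to0$, the sequence $\bS_n$ is bounded, by \eqref{growth}. Each of its cluster points $\bS'$ satisfies $(\bS'-\bS):(\bG(\bS')-\bG(\bS))=0$. Since $\bG$ is the gradient of a convex $C^1$ function, this forces $\bG(\bS')=\bG(\bS)$. So $\bG(\bS_n)\to\bG(\bS)$ almost everywhere in $Q_0/8$. As $Q_0$ is arbitrary, \eqref{Gn} yields \eqref{law}.

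{\em Step 4: the energy inequality.} From $\pi_n\ge0$ we get
\[
\bS_n:\bD(\bv_n)\ge\bS_n:\bG(\bS_n)\ge\bS_n:\bG(\bS)+\bS:\bG(\bS_n)-\bS:\bG(\bS).
\]
By \eqref{Gn} and \eqref{law}, the integral of the right-hand side over $(s,t)\times\cC$ tends to $\int_s^t\cP$. Moreover, $\cE(t)\le\liminf\cE_n(t)$ for all $t$, while $\cE_n(s)\to\cE(s)$ for $s=0$ and almost all $s>0$. Passing to the limit in \eqref{enn}, we obtain (iii). \QED

\end{document}
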